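\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\res}{{\downarrow}}
\newcommand{\ind}{{\uparrow}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Odd}{\mathrm{Irr}_{2'}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\title[Restriction and characters of odd degree]{Restriction and Natural Bijections for Characters of Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we show that there is exactly one way to match the odd-degree irreducible characters of $\fS_n$, of its Young subgroups of odd index and of a Sylow $2$-subgroup compatibly with restriction. We then classify the finite groups in which restriction to a Sylow $2$-subgroup defines a bijection between odd-degree irreducible characters and linear characters, as it does for $\fS_{2^k}$.
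\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $P$ a Sylow $2$-subgroup of $G$, and $\Odd(G)$ the set of irreducible characters of $G$ of odd degree. The McKay conjecture at the prime $2$, proved by Malle and Sp\"ath \cite{MS}, states that $|\Odd(G)|=|\Odd(N_G(P))|$. If $N_G(P)=P$, the second set consists of the linear characters of $P$, and one may hope that restriction matches the two sets. It does so for solvable groups, by a theorem of Navarro \cite{N}. The analogous statement for odd primes holds in all finite groups, by work of Navarro, Tiep and Vallejo \cite{NTV}. For the prime $2$ it already fails in $L_3(2)$.

Giannelli \cite[Theorem 1.1]{G} defined a choice-free bijection $\Odd(\fS_n)\to\Odd(P)$ for every $n$. He also proved the following observation of Alperin: if $n$ is a power of $2$, then every $\chi\in\Odd(\fS_n)$ has a unique linear constituent on $P$, and this defines a bijection. For general $n$, his correspondent of $\chi$ need not be a constituent of $\chi\res_P$. Giannelli, Kleshchev, Navarro and Tiep \cite[Theorem 4.3]{GKNT} found a second bijection, defined by removing rim hooks, which does select a constituent. It was described in terms of parities of multiplicities in \cite{INOT} and extended to $2$-blocks in \cite{GMT}.

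If $n$ is not a power of $2$, every non-linear irreducible character of $\fS_n$ has more than one linear constituent on $P$ \cite[Theorem 1.2]{G}. Our first result is that compatibility with restriction nevertheless singles out one bijection, for every $n$.

\begin{teo}\label{thmA}
Let $n\in\mathbb{N}$ and let $P$ be a Sylow $2$-subgroup of $\fS_n$. There is exactly one family of bijections
$$\Psi_Y:\Odd(Y)\longrightarrow\Odd(P),$$
indexed by the Young subgroups $Y$ of $\fS_n$ containing $P$, such that for all $Y$ and all $\chi\in\Odd(Y)$:
\begin{enumerate}
\item[(i)] $\Psi_Y(\chi)$ is a constituent of $\chi\res_P$;
\item[(ii)] $\Psi_Z^{-1}\Psi_Y(\chi)$ is a constituent of $\chi\res_Z$ for every Young subgroup $Z$ with $P\le Z\le Y$.
\end{enumerate}
The map $\Psi_{\fS_n}$ is the bijection of \cite[Theorem 4.3]{GKNT}.
\end{teo}

Compatibility along one chain of Young subgroups, obtained by splitting off the largest orbit of $P$ at each step, is contained in \cite[Section 4]{GKNT}. The new assertions are compatibility with all inclusions, and uniqueness. We do not know whether Theorem \ref{thmA} remains true when $Y$ and $Z$ range over all subgroups containing $P$, wreath products included.

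\medskip

Our second result extends the theorem of Alperin and Giannelli from $\fS_{2^k}$ to the largest possible class of finite groups. Adapting the terminology of \cite{GKNT}, we call $G$ \emph{restriction canonical} if $\chi\res_P$ has exactly one linear constituent $\chi^*$, counting multiplicities, for every $\chi\in\Odd(G)$, and $\chi\mapsto\chi^*$ is a bijection onto $\Odd(P)$. If $S$ is a simple direct factor of a non-abelian chief factor of $G$, we write $S_P$ for the subgroup of $\Aut(S)$ generated by $S$ and the automorphisms induced by the stabilizer $N_P(S)$.

\begin{teo}\label{thmB}
A finite group $G$ is restriction canonical if and only if $N_G(P)=P$ and, for every simple direct factor $S$ of every non-abelian chief factor of $G$, the group $S_P$ is one of the following:
\begin{enumerate}
\item[(a)] $\fS_{2^k}$, where $k\geq3$;
\item[(b)] $PGL_2(q)$, where $q\geq7$ is a Mersenne prime;
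\item[(c)] $\Aut(L_5(2))=L_5(2).2$;
\item[(d)] $\Aut(Sp_4(4))=Sp_4(4).4$.
\end{enumerate}
In this case, whenever $P\le H\le G$, every $\chi\in\Odd(G)$ has exactly one odd-degree constituent on $H$, and this defines a bijection $\Odd(G)\to\Odd(H)$.
\end{teo}

This is the counterpart for the prime $2$ of the theorem of \cite{NTV}. It replaces the solvability hypothesis in \cite[Theorem C]{GKNT} by a condition that is both necessary and sufficient.

Theorem \ref{thmA} is proved in Section \ref{sec:bij}, and Theorem \ref{thmB} in Sections \ref{sec:red} and \ref{sec:as}. The classification of finite simple groups is used only for the necessity in Theorem \ref{thmB}.

\section{Preliminaries}

We refer to \cite{Is} for character theory and to \cite{JK} for symmetric groups. Partitions are padded with zeros when convenient, $\ell(\alpha)$ is the number of non-zero parts of $\alpha$, and $\alpha'$ is its conjugate. A partition $\lambda$ is \emph{odd} if $\chi^\lambda(1)$ is odd.

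\subsection{Sylow $2$-subgroups and Young subgroups}

Write $n=2^{k_1}+\cdots+2^{k_t}$ with $k_1>\cdots>k_t\geq0$. A Sylow $2$-subgroup of $\fS_n$ is a product $P=P_1\times\cdots\times P_t$, where $P_i$ is a Sylow $2$-subgroup of the symmetric group on an orbit of size $2^{k_i}$. For $I\subseteq\{1,\ldots,t\}$ put $n_I=\sum_{i\in I}2^{k_i}$. The Young subgroups containing $P$ are the groups $\fS_\pi=\prod_{I\in\pi}\fS_{n_I}$, where $\pi$ is a set partition of $\{1,\ldots,t\}$.

We use the following results from \cite[Theorems 1.1 and 1.2]{G}. The odd partitions of $2^k$ are the hooks.

\begin{teo}\label{thm:G}
The group $\fS_{2^k}$ is restriction canonical. Moreover, every irreducible character of $\fS_n$ has a linear constituent on $P$.
\end{teo}

\subsection{Odd partitions}

Let $a,b\geq0$, and let $\alpha$ be a partition with $|\alpha|\le a+b$. Since $\alpha_1+\ell(\alpha)-1\le|\alpha|$, we have $a\geq\alpha_1$ or $b\geq\ell(\alpha)$. If $a\geq\alpha_1$, set
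\begin{equation}\label{eq:H}
H_{a,b}(\alpha)=(\alpha_{b+1}+a+1,\ \alpha_1+1,\ldots,\alpha_b+1,\ \alpha_{b+2},\alpha_{b+3},\ldots).
\end{equation}
If $b\geq\ell(\alpha)$, set $H_{a,b}(\alpha)=H_{b,a}(\alpha')'$. When both conditions hold, both definitions give $(a+1,\alpha_1+1,\ldots,\alpha_b+1)$.

In all cases $H_{a,b}(\alpha)$ is obtained from $\alpha$ by adding a rim hook of length $m=a+b+1$ and leg length $b$. Exactly $m$ partitions of $m+|\alpha|$ have $m$-core $\alpha$ \cite[Section 2.7]{JK}, so these are the partitions $H_{m-1-b,b}(\alpha)$ with $0\le b<m$.

A partition of $n$ is odd if and only if it has a rim hook of length $2^{k_1}$ whose removal leaves an odd partition (see \cite{Mac} and \cite[Lemma 1]{APS}). Hence every odd partition of $n$ can be written uniquely as
$$\lambda=H_{a_1,b_1}H_{a_2,b_2}\cdots H_{a_t,b_t}(\emptyset),\qquad a_i+b_i+1=2^{k_i},$$
and all such expressions give odd partitions. For $I\subseteq\{1,\ldots,t\}$, let $\lambda[I]$ be the odd partition of $n_I$ obtained by keeping only the operators with $i\in I$. In particular $\lambda[\{i\}]=(a_i+1,1^{b_i})$.

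\subsection{Littlewood--Richardson coefficients}

Let $c^\alpha_{\beta,\gamma}$ be the multiplicity of $\chi^\beta\times\chi^\gamma$ in the restriction of $\chi^\alpha$.

\begin{lemma}\label{lem:hookLR}
Let $\eta$ be a hook with $c^\lambda_{\gamma,\eta}>0$. Then $\lambda_{i+1}-1\le\gamma_i\le\lambda_i$ for all $i$. If $\lambda/\gamma$ is a rim hook, then it has the same leg length as $\eta$.
\end{lemma}

\begin{proof}
In a Littlewood--Richardson filling of type $\eta$, the entries greater than $1$ are distinct and are read in increasing order. So no row contains two of them. The first row of the skew diagram contains none, and every box lying below another box contains one. Thus $\lambda/\gamma$ contains no $2\times2$ square, and in a rim hook each row but the first contains exactly one such entry.
\end{proof}

We also need the formula of Parthasarathy, Ranga Rao and Varadarajan \cite[Theorem 2.1]{PRV}. Take $d$ large. Let $V_\gamma$ be the irreducible $GL_d(\mathbb{C})$-module of highest weight $\gamma$, and let $E_{i,j}$ be the matrix units of the Lie algebra. Then $c^\alpha_{\beta,\gamma}$ is the dimension of
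$$U(\alpha,\beta)=\{v\in V_\gamma\text{ of weight }\alpha-\beta\ :\ E_{i,i+1}^{\,\beta_i-\beta_{i+1}+1}v=0\text{ for all }i<d\}.$$
The powers of $E_{i,i+1}$ appearing here generate the annihilator of a lowest weight vector of $V_\beta^*$ in the enveloping algebra of the strictly upper triangular matrices. Therefore
\begin{equation}\label{eq:PRV}
E_{i,j}^{\,\beta_i-\beta_j+1}v=0\qquad\text{for all }v\in U(\alpha,\beta)\text{ and all }i<j.
\end{equation}

\section{Canonical bijections for symmetric groups}\label{sec:bij}

The existence part of Theorem \ref{thmA} rests on the following inequality.

\begin{lemma}\label{lem:ineq}
If $\beta\subseteq\alpha$ and $|\alpha|\le a+b$, then $c^{H_{a,b}(\alpha)}_{H_{a,b}(\beta),\gamma}\geq c^\alpha_{\beta,\gamma}$ for every partition $\gamma$.
\end{lemma}

\begin{proof}
After conjugating all partitions if necessary, we may assume that $a\geq\alpha_1\geq\beta_1$. Write $H=H_{a,b}$. Let $w$ be the permutation matrix sending $b+1$ to $1$ and $i$ to $i+1$ for $i\le b$. By \eqref{eq:H}, $H(\alpha)-H(\beta)=w(\alpha-\beta)$. It suffices to show that $wU(\alpha,\beta)\subseteq U(H(\alpha),H(\beta))$. This is clear if $b=0$.

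Let $b\geq1$ and $v\in U(\alpha,\beta)$. We must show that $v$ is killed by the operators
$$E_{b+1,1}^{\,\beta_{b+1}+a-\beta_1+1},\qquad E_{b,b+2}^{\,\beta_b-\beta_{b+2}+2},\qquad E_{i,i+1}^{\,\beta_i-\beta_{i+1}+1}\quad(i\neq b,b+1).$$
All but the first kill $v$ by \eqref{eq:PRV}. The first coordinate of the weight of $v$ is $\alpha_1-\beta_1\le a-\beta_1$, and $E_{b+1,1}$ lowers this coordinate by $1$. All weights of $V_\gamma$ have non-negative coordinates, so the first operator kills $v$ as well.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\lambda$ be an odd partition of $n$, and let $I,J\subseteq\{1,\ldots,t\}$ be disjoint. Then $c^{\lambda[I\cup J]}_{\lambda[I],\lambda[J]}>0$.
\end{proposition}

\begin{proof}
We use induction on $|I\cup J|$, the empty case being trivial. We may assume that the least element $i$ of $I\cup J$ lies in $I$. Put $I_0=I\smallsetminus\{i\}$. Since $n_{I_0\cup J}<2^{k_i}$, Lemma \ref{lem:ineq} applied with $(a,b)=(a_i,b_i)$ shows that the coefficient is at least $c^{\lambda[I_0\cup J]}_{\lambda[I_0],\lambda[J]}$.
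\end{proof}

For uniqueness, only two ways of splitting $\{1,\ldots,t\}$ are needed. Suppose that $t\geq2$. For distinct odd partitions $\lambda,\mu$ of $n$, write $\lambda\to\mu$ if
$$c^\lambda_{\mu[\{2,\ldots,t\}],\,\mu[\{1\}]}>0\qquad\text{and}\qquad\mu[\{1,\ldots,t-1\}]\subseteq\lambda.$$

\begin{lemma}\label{lem:acyclic}
The relation $\to$ has no cycles.
\end{lemma}

\begin{proof}
Put $m=2^{k_1}$, $u=2^{k_t}$ and $r=n-m$, so that $r\le m-u$. Write an odd partition of $n$ as $\lambda=H_{a,b}(\alpha)$, with $a+b+1=m$ and $\alpha$ an odd partition of $r$. We say that $\lambda$ has \emph{row type} if $b<\ell(\alpha)$, and \emph{column type} if $a<\alpha_1$. It cannot have both types.

\smallskip
\noindent\textbf{Step 1.} Let $\lambda\to\mu=H_{c,d}(\gamma)$. If $\gamma=\alpha$, then Lemma \ref{lem:hookLR} gives $d=b$, so $\mu=\lambda$. Hence $\gamma\neq\alpha$. If $a\geq\alpha_1$, then the same lemma and \eqref{eq:H} give
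$$\gamma_i\geq\alpha_i\quad(i\le b),\qquad\gamma_i\le\alpha_i\quad(i\geq b+2),$$
so $\gamma$ strictly dominates $\alpha$. By conjugation, if $b\geq\ell(\alpha)$, then $\alpha$ strictly dominates $\gamma$.

It follows that every member of a cycle has row type or column type, and that both types occur. So a cycle contains an arrow $\lambda\to\mu$ with $\lambda$ of row type and $\mu$ of column type. We show that no such arrow exists.

\smallskip
\noindent\textbf{Step 2.} For such an arrow, \eqref{eq:H} gives
\begin{equation}\label{eq:row}
\ell(\lambda)=\ell(\alpha),\qquad\lambda_{i+1}\le\alpha_i+1\quad\text{for all }i.
\end{equation}
Also $c<\gamma_1$ and $d\geq\ell(\gamma)$. Put $\beta=\mu[\{2,\ldots,t-1\}]$ and $\nu=H_{c,d}(\beta)$. Then $\nu\subseteq\lambda$ by the definition of $\to$, and $\beta\subseteq\gamma$ by Proposition \ref{prop:exist}. Moreover $|\gamma|-|\beta|=u$.

Suppose that $c<\beta_1$. Applying \eqref{eq:H} to $\nu'=H_{d,c}(\beta')$, we get $\ell(\nu)\geq d+2$ and $\nu_2\geq c+1$. By \eqref{eq:row}, $\ell(\alpha)\geq d+2$ and $\alpha_1\geq c$. Thus $r\geq c+d+1=m$, which is false.

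\smallskip
\noindent\textbf{Step 3.} Therefore $c\geq\beta_1$ and $\nu=(c+1,\beta_1+1,\ldots,\beta_d+1)$. Now \eqref{eq:row} gives $\beta\subseteq\alpha$ and $\ell(\alpha)\geq d+1$. Hence
$$m-u\geq r\geq\alpha_1+\ell(\alpha)-1\geq\beta_1+d\geq\gamma_1-u+d\geq m-u,$$
and equality holds throughout. So $\alpha=(\beta_1,1^d)$, its subpartition $\beta$ is a hook, and $\gamma$ arises from $\beta$ by adding $u$ boxes to the first row. Thus $\alpha$ and $\gamma$ are hooks of size $m-u$, with leg lengths $d$ and $d-u$. The corresponding degrees are
$$\binom{m-1-u}{d}\qquad\text{and}\qquad\binom{m-1-u}{d-u}.$$
The binary digit of $m-1-u$ in position $k_t$ is $0$, whereas one of $d$ and $d-u$ has the digit $1$ there. By Lucas' theorem one of the two degrees is even. This is a contradiction, since $\alpha$ and $\gamma$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For an odd partition $\lambda$ of $n$ and a set partition $\pi$, put
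$$\chi^{\lambda,\pi}=\prod_{I\in\pi}\chi^{\lambda[I]}\in\Odd(\fS_\pi),\qquad\phi^\lambda=\prod_{i=1}^t\big(\chi^{\lambda[\{i\}]}\big)^*\in\Odd(P),$$
where the products are outer products. As $\lambda$ varies, these characters run once through $\Odd(\fS_\pi)$ and $\Odd(P)$ respectively. Define $\Psi_{\fS_\pi}(\chi^{\lambda,\pi})=\phi^\lambda$. For $\fS_\pi=\fS_n$, this is the definition in \cite{GKNT}. Repeated use of Proposition \ref{prop:exist} shows that $\chi^{\lambda,\pi}$ lies over $\chi^{\lambda,\rho}$ whenever $\rho$ refines $\pi$. This is (ii). Taking for $\rho$ the partition into singletons gives (i).

Let $(\Psi'_Y)$ be another family satisfying (i) and (ii). For each $\pi$ there is a permutation $\sigma_\pi$ of the odd partitions of $n$ with $\Psi'_{\fS_\pi}(\chi^{\lambda,\pi})=\phi^{\sigma_\pi(\lambda)}$. If $\pi$ consists of singletons, then $\sigma_\pi=1$ by (i) and Theorem \ref{thm:G}.

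Otherwise choose $I\in\pi$ with $|I|\geq2$, and assume inductively that $\sigma_\rho=1$ for all proper refinements $\rho$ of $\pi$. Let $\mu=\sigma_\pi(\lambda)$. By (ii), $\chi^{\lambda,\pi}$ lies over $\chi^{\mu,\rho}$ for every $\rho$ obtained by splitting $I$ into two parts. Hence $\lambda[J]=\mu[J]$ for all other $J\in\pi$, and either $\lambda=\mu$ or $\lambda[I]\to\mu[I]$. Lemma \ref{lem:acyclic}, applied to $n_I$, shows that $\sigma_\pi$ has no non-trivial cycle. Thus $\sigma_\pi=1$.
\end{proof}

\begin{example}
Let $n=7$. The partition $\lambda=(4,2,1)$ has $(b_1,b_2,b_3)=(1,1,0)$. Its correspondents in $\fS_6\times\fS_1$, $\fS_5\times\fS_2$ and $\fS_4\times\fS_3$ are
$$\chi^{(4,2)}\times\chi^{(1)},\qquad\chi^{(3,2)}\times\chi^{(1^2)},\qquad\chi^{(3,1)}\times\chi^{(1^3)}.$$
Both $\chi^\lambda$ and $\chi^{\lambda'}$ lie over both $\chi^{(3,1)}\times\chi^{(1^3)}$ and $\chi^{(2,1^2)}\times\chi^{(3)}$. So compatibility along the chain $\fS_7>\fS_4\times\fS_3>\fS_4\times\fS_2>P$ would not suffice for uniqueness.
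\end{example}

\section{Linear constituents in finite groups}\label{sec:red}

In this section we prove the sufficiency in Theorem \ref{thmB} and reduce the necessity to almost simple groups. For $P\le K\le H\le G$, let $M(H,K)$ be the matrix with entries $[\chi\res_K,\psi]$, where $\chi\in\Odd(H)$ and $\psi\in\Odd(K)$. It has no zero row or column, because $\chi\res_K$ and $\psi\ind^H$ have odd degree. The group $G$ is restriction canonical exactly when $M(G,P)$ is a permutation matrix.

\begin{lemma}\label{lem:inherit}
Suppose that $G$ is restriction canonical, and let $P\le H\le G$. Then $M(G,H)$ is a permutation matrix, and $H$ and all its quotients are restriction canonical. Moreover $N_G(P)=P$.
\end{lemma}

\begin{proof}
We have $M(G,H)M(H,P)\le M(G,P)$ entrywise, and neither factor has a zero row or column. So all row and column sums of both factors equal $1$. If $N\trianglelefteq H$, then $M(H/N,PN/N)$ is a submatrix of $M(H,P)$ without zero rows or columns, and so it is a permutation matrix. Finally, $N_G(P)/P$ is restriction canonical and has odd order, so it has only one irreducible character.
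\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $S\trianglelefteq X$, where $X/S$ is a cyclic $2$-group. Let $R$ be a Sylow $2$-subgroup of $X$ and let $Q=R\cap S$. Then $X$ is restriction canonical if and only if the matrix $([\theta\res_Q,\nu])$, indexed by the $R$-invariant $\theta\in\Odd(S)$ and the $R$-invariant $\nu\in\Odd(Q)$, is a permutation matrix.
\end{lemma}

\begin{proof}
Each such $\theta$ has $|X:S|$ extensions to $X$, and each such $\nu$ has $|X:S|$ extensions to $R$. These extensions make up $\Odd(X)$ and $\Odd(R)$. By Frobenius reciprocity, all row and column sums in the block of $M(X,R)$ belonging to $(\theta,\nu)$ equal $[\theta\res_Q,\nu]$.
\end{proof}

Each group listed in Theorem \ref{thmB} is the full automorphism group of its socle $S$, and $\Out(S)$ is a cyclic $2$-group.

\begin{proposition}\label{prop:examples}
The groups listed in Theorem \ref{thmB} are restriction canonical.
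\end{proposition}

\begin{proof}
Let $X$ be the group, with $S$, $R$ and $Q$ as in Lemma \ref{lem:cyclic}. Case (a) is Theorem \ref{thm:G}.

\smallskip
(b) The odd-degree characters of $X$ are $1$, $\varepsilon$, $\mathrm{St}$ and $\varepsilon\,\mathrm{St}$, where $\varepsilon$ has kernel $S$ and $1+\mathrm{St}$ is the permutation character on the projective line. The group $R$ is dihedral of order $2(q+1)$. On the line, $R'$ has two orbits and $Q$ is regular. So $\mathrm{St}\res_R$ has exactly one linear constituent, and it is non-trivial on $Q$. The four linear characters obtained are therefore distinct.

\smallskip
(c) We use the character theory of $GL_5(2)$, as in \cite[Chapter III]{Z}. Take for $Q$ the upper unitriangular group. The odd-degree characters of $S$ are the semisimple characters $\theta_F$, indexed by the polynomials $F\in\F_2[x]$ of degree $5$ with $F(0)=1$. The linear characters $\nu_c$ of $Q$ are indexed by the compositions $c$ of $5$. Here $\nu_c\ind^S$ is obtained by Harish-Chandra induction from the Gelfand--Graev character of the Levi subgroup of type $c$.

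The Harish-Chandra restriction of $\theta_F$ to this Levi subgroup is the sum of the characters $\theta_{F_1}\times\theta_{F_2}\times\cdots$, over all ordered factorizations $F=F_1F_2\cdots$ with $\deg F_i=c_i$. The multiplicity of $\theta_{F_i}$ in the Gelfand--Graev character is $1$ if $F_i$ is squarefree, and $0$ otherwise. Hence $[\theta_F\res_Q,\nu_c]$ counts the factorizations in which every $F_i$ is squarefree.

The graph automorphism replaces $F$ by its reciprocal and reverses $c$. Writing $\Phi_i$ for the cyclotomic polynomials, the invariant labels are
$$\begin{array}{c|cccc}
F&(x+1)^5&(x+1)^3\Phi_3&(x+1)\Phi_3^2&(x+1)\Phi_5\\ \hline
c&(1,1,1,1,1)&(1,3,1)&(2,1,2)&(5)
\end{array}$$
In this order, the matrix of Lemma \ref{lem:cyclic} is the identity.

\smallskip
(d) By \cite{Atlas}, the only $X$-invariant members of $\Odd(S)$ are $1_S$ and the unique character $\theta$ of degree $153$. The latter is an irreducible Deligne--Lusztig character for the anisotropic torus of order $25$. It is therefore cuspidal, and $[\theta\res_Q,1_Q]=0$.

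The group $Q/Q'\cong\F_4\times\F_4$ is the product of the two simple root subgroups, and a generator of $R/Q$ acts on it by $(x,y)\mapsto(y,x^2)$. So $Q$ has exactly one non-trivial $R$-invariant linear character $\nu$, and $\nu$ is non-trivial on both root subgroups. Thus $\nu\ind^S$ is the Gelfand--Graev character, which is multiplicity-free \cite[Theorem 8.1.3]{Ca}. An extension of $\theta$ to $X$ has a linear constituent on $R$, and this must lie over $\nu$. Hence $[\theta\res_Q,\nu]=1$, and Lemma \ref{lem:cyclic} applies.
\end{proof}

The Clifford theory in the next proof follows that of \cite{N}, \cite{NTV} and \cite[Section 3]{GKNT}.

\begin{proposition}\label{prop:suff}
If $G$ satisfies the conditions of Theorem \ref{thmB}, then $G$ is restriction canonical.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Let $N$ be a minimal normal subgroup and put $Q=P\cap N$. The conditions pass to $G/N$, so $G/N$ is restriction canonical.

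Let $\chi\in\Odd(G)$. Since $\chi(1)$ is odd, $\chi\res_N$ has a $P$-invariant irreducible constituent $\theta$. It is unique, because any two are conjugate under $N_G(P)=P$. Let $T\geq P$ be its inertia group. We claim that $\theta$ extends to $T$, and that there is a $P$-invariant linear character $\nu$ of $Q$ such that:
\begin{itemize}
\item $\nu$ is the only $P$-invariant linear constituent of $\chi\res_Q$;
\item $[\theta\res_Q,\nu]=1$, and $\nu$ lies under no other $G$-conjugate of $\theta$;
\item $\theta$ and $\nu$ determine each other, independently of $\chi$.
\end{itemize}

If $N$ is abelian of odd order, then $C_N(P)=1$. So $\theta=1_N$ and the claim is clear. If $N$ is a $2$-group, take $\nu=\theta$. Any linear constituent of $\chi\res_P$ extends $\theta$, so $\theta$ extends to $T$ by \cite[Theorem 6.26]{Is}.

Now let $N=S_1\times\cdots\times S_r$ with the $S_i$ non-abelian simple, and put $Q_i=Q\cap S_i$. By hypothesis, $N_P(S_i)$ induces a Sylow $2$-subgroup $R_i$ of $\Aut(S_i)$. Let $\mathcal{E}$ be the set of characters $\eta=\eta_1\times\cdots\times\eta_r\in\Odd(N)$ in which each $\eta_i$ is $\Aut(S_i)$-invariant. This set contains $\theta$ and all its $G$-conjugates.

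By Proposition \ref{prop:examples} and Lemma \ref{lem:cyclic}, $\eta_i\res_{Q_i}$ has a unique $R_i$-invariant linear constituent $\eta_i^\circ$. It has multiplicity one and determines $\eta_i$. The map $\eta\mapsto\eta^\circ=\eta_1^\circ\times\cdots\times\eta_r^\circ$ on $\mathcal{E}$ is thus injective and $P$-equivariant. Any $P$-invariant linear constituent of $\eta\res_Q$ equals $\eta^\circ$, and then $\eta$ is $P$-invariant. So $\nu=\theta^\circ$ has the three properties.

Each factor of $\theta$ extends to $\Aut(S_i)$, since $\Out(S_i)$ is cyclic. The stabilizer of $\theta$ in $\Aut(N)$ is a direct product of groups $\Aut(S_i)\wr\fS_j$, so $\theta$ extends to it by \cite[Section 4.3]{JK}. Pulling back to $T$ completes the proof of the claim.

Fix an extension $\hat\theta$ of $\theta$ to $T$. The part of $\hat\theta\res_P$ lying over $\nu$ is a linear character $\hat\nu$. By the theorems of Clifford and Gallagher, $\chi=(\hat\theta\beta)\ind^G$ for a unique $\beta\in\Odd(T/N)$. By the claim, all linear constituents of $\chi\res_P$ lie over $\nu$, and the part of $\chi\res_P$ lying over $\nu$ is $\hat\nu\cdot\beta\res_P$. The group $T/N$ is restriction canonical by Lemma \ref{lem:inherit}. Hence $\chi\res_P$ has exactly one linear constituent, namely $\hat\nu\beta^*$.

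This constituent determines in turn $\nu$, $\theta$, $\beta^*$, $\beta$ and $\chi$. So $\chi\mapsto\chi^*$ is injective. It is surjective because $M(G,P)$ has no zero column.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $G$ be restriction canonical, and let $S$ be a simple direct factor of a non-abelian chief factor of $G$. Then $S_P$ is restriction canonical.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inherit} we may pass to quotients and to subgroups containing $P$. So we may assume that $G=NP$, where $N\trianglelefteq G$ is the direct product of the $P$-conjugates of $S$. Put $P_0=N_P(S)$. Then $X=S_P$ is a quotient of $N_G(S)=NP_0$, and the image $R$ of $P_0$ is a Sylow $2$-subgroup of $X$.

Let $\xi\in\Odd(X)$. Since $X/S$ is a $2$-group, $\xi\res_S$ is irreducible. Regard $\xi$ as a character of $NP_0$, and let $\xi^{\otimes G}$ be the tensor induced character. Its restriction to $N$ is an outer product of conjugates of $\xi\res_S$, so $\xi^{\otimes G}\in\Odd(G)$. Its restriction to $P$ is $(\xi\res_{P_0})^{\otimes P}$.

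Tensor induction of a module containing $V_1\oplus V_2$ gives a module containing $V_1^{\otimes P}\oplus V_2^{\otimes P}$. Hence $\xi\res_R$ has exactly one linear constituent $\xi^*$, and $(\xi^{\otimes G})^*=(\xi^*)^{\otimes P}$.

If $\xi^*=\eta^*$, then $\xi^{\otimes G}=\eta^{\otimes G}$, and so $\xi\res_S=\eta\res_S$. Thus $\eta=\xi\beta$ for a linear character $\beta$ of $X/S$. Now $\eta^*=\xi^*\cdot\beta\res_R$ forces $\beta=1$. So $\xi\mapsto\xi^*$ is injective, and it is surjective as before.
\end{proof}

\section{Almost simple groups}\label{sec:as}

It remains to prove the following statement.

\begin{teo}\label{thm:as}
Let $S\le X\le\Aut(S)$, where $S$ is a non-abelian simple group and $X/S$ is a $2$-group. If $X$ is restriction canonical, then $X$ is listed in Theorem \ref{thmB}.
\end{teo}

We argue by induction on $|S|$. Let $R$ be a Sylow $2$-subgroup of $X$ and let $Q=R\cap S$. Let $\cL$ be the set of socles of the listed groups. It consists of the groups $\fA_{2^k}$ with $k\geq3$, the groups $L_2(q)$ with $q\geq7$ a Mersenne prime, $L_5(2)$ and $Sp_4(4)$. Recall that $L_3(2)\cong L_2(7)$ and $L_4(2)\cong\fA_8$. We use two tests.

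\smallskip
\noindent\textbf{(T1)} \emph{Let $R\le H\le X$ with $S\not\le H$, and let $L$ be a simple direct factor of a non-abelian chief factor of $H$. Then $L\in\cL$ and $L_R=\Aut(L)$.}

This follows from Lemma \ref{lem:inherit}, Proposition \ref{prop:reduce} and induction.

\smallskip
\noindent\textbf{(T2)} \emph{No non-trivial $\chi\in\Odd(X)$ lies over $1_R$. If $X/S$ is abelian, then no non-trivial $R$-invariant $\theta\in\Odd(S)$ lies over $1_Q$.}

The first assertion holds because $1_X^*=1_R$. For the second, $\theta$ extends to $X$ by \cite[Corollary 8.16]{Is}. If $\theta$ lies over $1_Q$, then an extension contains a linear character of $R/Q\cong X/S$. After multiplication by the inverse of that character, it contains $1_R$.

\subsection{Alternating groups}

Let $S=\fA_n$, so that $X/S$ is abelian. Let $P\geq Q$ be a Sylow $2$-subgroup of $\fS_n$. Suppose first that $n$ is not a power of $2$, and put
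$$\lambda=\begin{cases}(n-1,1)&\text{if $n$ is even and }n\neq6,\\ (n-2,2)&\text{if }n\equiv1\bmod4\text{ or }n=6,\\ (n-2,1^2)&\text{if }n\equiv3\bmod4.\end{cases}$$
Then $\chi^\lambda(1)$ is odd, and $\chi^\lambda\res_S$ is irreducible and $\Aut(S)$-invariant. For $n=6$ it is the unique character of degree $9$.

Moreover $\chi^\lambda$ lies over $1_P$. In the first case, $P$ is intransitive. In the second, $P$ has more orbits on $2$-subsets than on points. In the third, $P$ has at least three orbits on points, and $\chi^\lambda$ is the exterior square of $\chi^{(n-1,1)}$. This contradicts (T2).

So $n=2^k$, and we must exclude $X=\fA_n$. The partition $\lambda=(n/2,2,1^{n/2-2})$ is self-conjugate, and
$$\chi^\lambda(1)=\frac{n!}{(n-1)\,(n/2)^2\,\big((n/2-2)!\big)^2}\equiv2\pmod4.$$
Hence $\chi^\lambda\res_S$ is the sum of two irreducible characters of odd degree, neither of which is $\fS_n$-invariant. By Theorem \ref{thm:G}, $\chi^\lambda\res_P$ has a linear constituent $\phi$, and $\phi=\chi^*$ for some $\chi\in\Odd(\fS_n)$. Then $\phi\res_Q$ lies under one of these two characters, and also under $\chi\res_S\in\Odd(S)$. So $\fA_n$ is not restriction canonical.

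\subsection{Sporadic groups and the Tits group}

Here $|X:S|\le2$, and we use the data in \cite{Atlas}. The table below gives a proper subgroup $K$ of odd index in $S$ whose conjugacy class is $\Aut(S)$-stable. Each $K$ has a non-abelian composition factor outside $\cL$. A conjugate of $N_X(K)$ contains $R$, so (T1) excludes these groups.

{\small
$$\begin{array}{ll|ll|ll}
S&K&S&K&S&K\\ \hline
M_{11}&M_{10}&HS&4.2^4.\fS_5&Ly&2.\fA_{11}\\
M_{22}&2^4.\fA_6&McL&U_4(3)&HN&2^{1+8}.(\fA_5\times\fA_5).2\\
M_{23}&M_{22}&Suz&2^{1+6}.U_4(2)&Th&2^{1+8}.\fA_9\\
M_{24}&2^6.3.\fS_6&Co_3&2.Sp_6(2)&Fi_{22}&2^{10}.M_{22}\\
J_1&2\times\fA_5&Co_2&2^{1+8}.Sp_6(2)&Fi_{23}&2.Fi_{22}\\
J_2&2^{1+4}.\fA_5&Co_1&2^{11}.M_{24}&Fi_{24}'&2^{11}.M_{24}\\
J_3&2^{1+4}.\fA_5&Ru&2^{1+4+6}.\fS_5&B&2^{1+22}.Co_2\\
J_4&2^{11}.M_{24}&O'N&4.L_3(4).2&M&2^{1+24}.Co_1
\end{array}$$}

If $S=M_{12}$, then $|Q|=64$, and the unique character of degree $99$ has values at least $-1$ on $2$-elements. So it lies over $1_Q$, against (T2).

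If $S={}^2F_4(2)'$, then $S$ acts with rank $5$ on the $1755$ points of a generalized octagon of order $(2,4)$. The constituents of the permutation character have degrees $1$, $78$, $351$, $650$ and $675$ (see \cite[Section 6.5]{BCN}). Since $Q$ fixes a point, the unique character of degree $675$ lies over $1_Q$, against (T2).

If $S=He$, then $X$ acts primitively on $2058$ points, and $S$ is transitive. The permutation character has even degree, so it has a non-trivial constituent $\chi$ of odd degree. This constituent is not linear. Let $v_x\neq0$ be the projection of the point $x$ to the $\chi$-isotypic component. Since $2058\equiv2\bmod4$, the group $R$ has an orbit $\{x,y\}$ of length $2$. By (T2), $v_x+v_y=0$. The line spanned by $v_x$ is then stable under the maximal subgroup $X_x$ and under an element outside it. So it is $X$-stable, a contradiction.

\subsection{Groups of Lie type in characteristic $2$}

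Let $S$ be defined over $\F_q$, where $q=2^f$. We leave out $Sp_4(2)'\cong\fA_6$, ${}^2F_4(2)'$, $L_3(2)\cong L_2(7)$ and $G_2(2)'\cong U_3(3)$, which are treated in the other subsections.

Write $B=N_S(Q)=QT$ for a Borel subgroup, and $W$ for the Weyl group. The outer diagonal automorphisms form a group of odd order. So after conjugation $R=QA$, where $A$ is an abelian group of standard graph and field automorphisms \cite[Section 2.5]{GLS}. In particular $X/S$ is abelian. If $J$ is a proper $R$-stable set of nodes of the (relative) Dynkin diagram, then $R$ normalizes the parabolic subgroup $P_J$, and (T1) applies to $P_JR$.

\smallskip
\noindent\textbf{Case 1: $R$ is not transitive on the nodes.} We first let $J$ run through the $R$-orbits. If $S$ is twisted or $q>2$, then some $P_J$ has a composition factor $L_2(2^a)$ or $L_3(2^a)$ with $a\geq2$. If $S=F_4(2)$ and $A\neq1$, then some $P_J$ has a composition factor $\fA_6$. None of these groups is in $\cL$. So $S$ is an untwisted group over $\F_2$ of rank at least $3$, and $A=1$ unless the diagram is simply laced.

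Suppose that $X$ is neither $L_4(2).2$ nor $L_5(2).2$. Then there is a proper $R$-stable set $J$ having a component of type $A_2$ whose stabilizer in $R$ fixes both of its nodes. Indeed, if $A=1$, take any subdiagram of type $A_2$. If $A\neq1$, take the first two nodes in type $D_\ell$, and the two outermost subdiagrams of type $A_2$ in types $E_6$ and $A_\ell$ with $\ell\geq5$. The stabilizer normalizes both maximal parabolic subgroups above a Borel subgroup of the corresponding factor $L_3(2)$. So it induces only inner automorphisms on that factor, against (T1). Hence $X$ is $L_4(2).2\cong\fS_8$ or $L_5(2).2$.

\smallskip
\noindent\textbf{Case 2: $R$ is transitive on the nodes.} Now $S$ is $L_2(q)$, $Sz(q)$, $U_3(q)$, $L_3(q)$ or $Sp_4(q)$, with $q\geq4$. Let $f_0$ be the odd part of $f$. Then $A$ centralizes a subgroup of $T$ of order $2^{f_0}-1$. This subgroup is the torus of $L_2(2^{f_0})$ in the first case and of $Sz(2^{f_0})$ in the second and fifth. In the other two cases it consists of the elements $\mathrm{diag}(x,1,x^{-1})$ with $x\in\F_{2^{f_0}}^\times$. It normalizes $R$, so $f_0=1$ by Lemma \ref{lem:inherit}. Thus $S\neq Sz(q)$ and $3\mid q-1$. Moreover $5\mid q-1$ if $q>4$.

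Unless $S=Sp_4(4)$, there is a non-trivial $\tau\in\Irr(T)$ whose $W$-orbit is $A$-stable.
\begin{itemize}
\item For $L_2(q)$ and $U_3(q)$, the group $T$ is cyclic, and $W$ interchanges its two characters of order $3$.
\item For $L_3(q)$, take $\tau(\mathrm{diag}(x,y,z))=\omega(yz^2)$, where $\omega\in\Irr(\F_q^\times)$ has order $3$. Its $W$-orbit is $\{\tau,\tau^{-1}\}$, which is $A$-stable.
\item For $Sp_4(q)$ with $q>4$, the group $W$ has exactly one regular orbit on the $24$ characters of order $5$.
\end{itemize}
Inflate $\tau$ to $B$. Then $\tau\ind^S$ is $R$-invariant, has odd degree, and does not contain $1_S$. So it has a non-trivial $R$-invariant constituent of odd degree. This constituent lies over $1_Q$, against (T2).

Therefore $S=Sp_4(4)$. Since $R$ interchanges the nodes and $\Out(S)$ is cyclic of order $4$, we have $X=\Aut(S)$.

\subsection{Groups of Lie type in odd characteristic}

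Let $S$ be defined over $\F_q$, where $q$ is a power of an odd prime $p$. The group ${}^2G_2(3)'\cong L_2(8)$ has been treated above.

Suppose that $S=L_2(q)$. Then $X$ is $2$-transitive on $q+1$ points, and (T2) forces $R$ to be transitive. So $q+1$ is a power of $2$, and $q$ is a Mersenne prime. The group $S$ has two non-real characters of odd degree $(q-1)/2$, whereas all linear characters of the dihedral group $Q$ are real. So $S$ is not restriction canonical, and $X=PGL_2(q)$.

In all other cases, choose an involution $z\in Z(R)\cap S$ and apply (T1) to $C_X(z)$. The group $O^{p'}(C_S(z))$ is a central product of groups of Lie type in characteristic $p$, listed in \cite[Theorem 4.5.1]{GLS}. By (T1), each factor has type $A_1(q^a)$, where $q^a$ is a Mersenne prime (possibly $3$).

The list shows that all factors can have type $A_1$ only if the underlying root system of $S$ is $A_2$, $A_3$, $B_2$, $B_3$, $D_4$ or $G_2$. In these cases there is at least one factor, so $q$ is a Mersenne prime. This excludes ${}^2G_2(q)$. It also excludes ${}^2D_4(q)$ and ${}^3D_4(q)$, where a factor $A_1(q^2)$ or $A_1(q^3)$ occurs. We are left with
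$$L_3(q),\quad G_2(q),\quad U_3(q),\quad L_4(q),\quad U_4(q),\quad\Omega_5(q),\quad\Omega_7(q),\quad P\Omega_8^+(q).$$
We show that each of them contradicts (T2).

\smallskip
\noindent\textbf{The groups $L_3(q)$ and $G_2(q)$.} Here $|X:S|\le2$. The Steinberg character is $\Aut(S)$-invariant, has odd degree, and takes the values $\pm|C_S(g)|_p$ on $Q$ \cite[Theorem 6.5.9]{Ca}.

For $L_3(q)$ we have $|Q|=4(q+1)$, and the values on $Q\smallsetminus\{1\}$ are $q$ or $\pm1$. So the sum of the values on $Q$ exceeds $q^3-4(q+1)>0$. For $G_2(q)$ we have $|Q|=4(q+1)^2$. The values on $Q\smallsetminus\{1\}$ are at least $-q^2$, because involution centralizers have $p$-part $q^2$. So the sum exceeds $q^6-4(q+1)^2q^2>0$. In both cases the Steinberg character lies over $1_Q$.

\smallskip
\noindent\textbf{The groups $U_3(q)$ and $L_4(q)$.} If $S=U_3(q)$, then $X$ is $2$-transitive on $q^3+1$ points. This number is not a power of $2$, so the constituent of degree $q^3$ lies over $1_R$.

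If $S=L_4(q)$, then $|\Out(S)|=4$. The permutation characters on points and on hyperplanes agree, so their constituent of odd degree $q^3+q^2+q$ is $\Aut(S)$-invariant. It lies over $1_Q$, since $(q+1)(q^2+1)$ is not a power of $2$.

\smallskip
\noindent\textbf{The groups $U_4(q)$ and $\Omega_5(q)$.} The group $X$ acts with rank $3$ on the isotropic, respectively singular, points of the natural module. These are the $(s+1)(sq+1)$ points of a generalized quadrangle of order $(s,q)$, with $s=q^2$ and $s=q$ respectively. Let $D$ be the adjacency operator of the collinearity graph. Its eigenvalues are $s(q+1)$, $s-1$ and $-q-1$, and the last has multiplicity $s^2(sq+1)/(s+q)$ \cite[Section 1.2]{PT}. This multiplicity is $q^3(q^2-q+1)$ or $q(q^2+1)/2$, and so it is odd.

Let $O$ be an $R$-stable set of points. By (T2), its indicator function $e_O$ has no component in the last eigenspace. Hence
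\begin{equation}\label{eq:tight}
De_O=(s-1)e_O+\frac{|O|}{s+1}.
\end{equation}
For $U_4(q)$, take $O$ to be an $R$-orbit. Then $q^2+1$ divides a power of $2$, which is absurd.

For $\Omega_5(q)$ we have $X\le SO_5(q)$. Write the natural module as $V_1\perp V_2\perp V_3$, where $V_1$ and $V_2$ are anisotropic planes. The stabilizer of $\{V_1,V_2\}$ has order $8(q+1)^2$ and is a Sylow $2$-subgroup of $SO_5(q)$. So we may assume that it contains $R$. Let $O$ be the set of singular points in $V_1\perp V_3$ or in $V_2\perp V_3$. It is the union of two conics. Distinct points of one conic are not orthogonal. Nor are points of different conics, since both have non-zero components in $V_3$. Thus $De_O$ vanishes on $O$, against \eqref{eq:tight}.

\smallskip
\noindent\textbf{The groups $\Omega_7(q)$ and $P\Omega_8^+(q)$.} In the second case $\Out(S)\cong\fS_4$, and after conjugation we may assume that $X$ is induced by similitudes. So in both cases $X$ acts with rank $3$ on the singular points of the natural module $V$. The number of these points is even, so one of the two non-trivial constituents has odd degree.

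Let $D$ be the adjacency operator of the orthogonality graph, and let $O$ be an $R$-stable set. By (T2), $e_O$ is the sum of a constant function and an element of the other constituent, on which $D$ acts as a scalar. Hence $De_O$ is constant outside $O$.

All factors of $O^{p'}(C_S(z))$ have type $A_1(q)$. So $z$ lifts to an involution with eigenspaces $V_1$ and $V_2$, where $V_1$ is a $4$-space of plus type, and $V_2$ is a $3$-space or a $4$-space of plus type. The group $R$ stabilizes $\{V_1,V_2\}$. Let $O$ be the set of singular points lying in a $4$-dimensional eigenspace, and let $j\in\{1,2\}$ be the number of such eigenspaces.

Consider a singular point $\langle v_1+v_2\rangle$ with $0\neq v_i\in V_i$. It has $j(2q+1)$ neighbours in $O$ if $v_1$ and $v_2$ are singular, and $j(q+1)$ neighbours otherwise. Both kinds of point exist. So $De_O$ is not constant outside $O$, a contradiction.

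This completes the proof of Theorem \ref{thm:as}.

\begin{proof}[Proof of Theorem \ref{thmB}]
The conditions are sufficient by Proposition \ref{prop:suff}. They are necessary by Lemma \ref{lem:inherit}, Proposition \ref{prop:reduce} and Theorem \ref{thm:as}. The final assertion is contained in Lemma \ref{lem:inherit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} A.~Ayyer, A.~Prasad and S.~Spallone, Odd partitions in Young's lattice, \emph{S\'em. Lothar. Combin.} 75 (2015), Art. B75g.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

\bibitem{Ca} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{G} E.~Giannelli, Characters of odd degree of symmetric groups, \emph{J. London Math. Soc.} 96 (2017), 1--14; arXiv:1601.03839.

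\bibitem{GKNT} E.~Giannelli, A.~Kleshchev, G.~Navarro and P.~H.~Tiep, Restriction of odd degree characters and natural correspondences, \emph{Int. Math. Res. Not.} (2017), 6089--6118; arXiv:1601.04423.

\bibitem{GMT} E.~Giannelli, J.~Murray and J.~Tent, Alperin--McKay natural correspondences in solvable and symmetric groups for the prime $p=2$, \emph{Ann. Mat. Pura Appl.} 197 (2018), 999--1016.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Is} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{INOT} I.~M.~Isaacs, G.~Navarro, J.~B.~Olsson and P.~H.~Tiep, Character restrictions and multiplicities in symmetric groups, \emph{J. Algebra} 478 (2017), 271--282.

\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

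\bibitem{Mac} I.~G.~Macdonald, On the degrees of the irreducible representations of symmetric groups, \emph{Bull. London Math. Soc.} 3 (1971), 189--192.

\bibitem{MS} G.~Malle and B.~Sp\"ath, Characters of odd degree, \emph{Ann. of Math.} 184 (2016), 869--908.

\bibitem{N} G.~Navarro, Linear characters of Sylow subgroups, \emph{J. Algebra} 269 (2003), 589--598.

\bibitem{NTV} G.~Navarro, P.~H.~Tiep and C.~Vallejo, McKay natural correspondences on characters, \emph{Algebra Number Theory} 8 (2014), 1839--1856.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} 85 (1967), 383--429.

\bibitem{PT} S.~E.~Payne and J.~A.~Thas, \emph{Finite generalized quadrangles}, Pitman, 1984.

\bibitem{Z} A.~V.~Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.

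\end{thebibliography}

\end{document}
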